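\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\RiskS}{\mathrm{RiskS}}
\newcommand{\Riskopt}{\mathrm{Risk}_{\mathrm{opt}}}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$}

\title{A Short Proof of Near-Optimality of Linear Recovery\\
in Gaussian Observation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimation of $Bx$, under squared Euclidean loss, from an
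observation $\omega=Ax+\sigma\xi$ with standard Gaussian noise $\xi$. The
matrices $A$ and $B$ are arbitrary, and $x$ lies in an ellitope given by $K$
quadratic constraints, for instance an intersection of $K$ concentric
ellipsoids. Juditsky and Nemirovski proved that a linear estimate found by
convex programming is minimax optimal up to a logarithmic factor. We give an
elementary one-page proof of their theorem. It yields the factor
$\sqrt{6\ln(8K)}$, which is their factor with the risk-dependent term removed
from under the logarithm. The main observation is that, under a Gaussian prior,
the loss of any estimate divided by its posterior mean has variance at most~$2$.
\end{abstract}

\section{Introduction}

The subject of this note is the linear inverse problem with Gaussian noise. A
signal $x$ from a known convex compact set $\X\subset\bR^n$ is observed through
\[
\omega=Ax+\sigma\xi,\qquad \xi\sim\N(0,I_m),
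\]
and the target is $Bx\in\bR^\nu$. An estimate $\wh w(\omega)$ is judged by its
risk $\Risk[\wh w|\X]$, the largest root mean square error over $x\in\X$. The
question is how far the risk of a good linear estimate can be from the minimax
risk $\Riskopt[\X]$.

The classical answers concern problems with special structure. Pinsker
\cite{Pinsker} proved that linear estimates are asymptotically minimax on Sobolev
ellipsoids under direct observations. Donoho, Liu and MacGibbon \cite{DLM}
obtained a non-asymptotic constant factor for direct observations on
orthosymmetric, quadratically convex sets, and Donoho \cite{Donoho} did so for
linear forms on general convex sets. Juditsky and Nemirovski
\cite[Theorem 2.1]{JN1} dispensed with all assumptions on $A$ and $B$. For the
sets $\X$ which they named \emph{ellitopes}, they constructed an efficiently
computable linear estimate $\wh w_{H_*}$ with
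\[
\Risk[\wh w_{H_*}|\X]\le
\sqrt{6\ln\left(\frac{8M_*^2K}{\Riskopt^2[\X]}\right)}\;\Riskopt[\X].
\]
Here $K$ is the number of quadratic constraints describing $\X$, and
$M_*\ge\Riskopt[\X]$ is an upper bound on the radius of $B\X$. In \cite{JN2} and
\cite[Chapter 4]{JNbook} they went on to more general sets and norms, using
conic duality and matrix concentration inequalities, and obtained factors which
do not depend on $A$ and $B$. For a single ellipsoid, in a related model with
random $A$, Pathak, Wainwright and Xiao \cite{PWX} determined the squared minimax
risk within a factor of $4$.

Our goal is a proof of the theorem of \cite{JN1} which is short and uses only
textbook facts. We show that the same estimate satisfies
\[
\Risk[\wh w_{H_*}|\X]\le\sqrt{6\ln(8K)}\;\Riskopt[\X]. \tag{$*$}
\]
This implies the original bound with its constants. That the factor can be made
to depend on $K$ alone is known from \cite{JNbook}; our contribution is the
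argument.

We keep the idea of Pinsker, adapted to ellitopes in \cite{JN1}, of bounding the
minimax risk from below through a Gaussian prior whose covariance comes from
duality. The difficulty is that such a prior is not supported on $\X$. In
\cite{JN1}, as in the usual proof of Pinsker's theorem
\cite[Chapter 3]{Tsybakov}, one truncates the estimate and subtracts a bound on
the loss incurred outside $\X$. This remainder must then be made smaller than the
unknown minimax risk. Another standard device is to condition on $\omega$ and
compare error probabilities by Anderson's lemma \cite{Anderson}; to our knowledge
this is the route of \cite{JN2,JNbook}. It calls for a further bound on the lower
tail of the norm of a Gaussian vector. We also condition on $\omega$, but only to
compute two moments. The loss divided by its conditional mean has variance at
most $2$, whatever the estimate, and the Cauchy inequality then finishes the
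proof, in the manner of Paley and Zygmund. We have not seen this normalization
used in the problem before.

Section \ref{sec:main} describes the problem and the estimate, states three
lemmas and derives $(*)$ from them. Section \ref{sec:ext}, which is not needed
for $(*)$, treats relative risk. Proofs of the lemmas are in the Appendix.

\section{Situation and main result}\label{sec:main}

\subsection{Situation and goal}

The data are matrices $A\in\bR^{m\times n}$ and $B\in\bR^{\nu\times n}$, a noise
level $\sigma>0$, and an ellitope
\[
\X=\{Py:\ \exists t\in\T:\ y^TS_ky\le t_k,\ 1\le k\le K\}.
\]
As in \cite{JN1}, we assume that
\begin{itemize}
\item $S_k\succeq0$ and $\sum_kS_k\succ0$, and $P$ is a matrix with $BP\ne0$;
\item $\T\subset\bR^K_+$ is convex and compact, contains a vector with positive
entries, and is monotone: if $0\le t'\le t\in\T$, then $t'\in\T$.
\end{itemize}
An estimate is a Borel map $\wh w:\bR^m\to\bR^\nu$, and
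\[
\Risk^2[\wh w|\X]=\sup_{x\in\X}\bE\{\|\wh w(Ax+\sigma\xi)-Bx\|_2^2\},\qquad
\Riskopt[\X]=\inf_{\wh w}\Risk[\wh w|\X].
\]
Regarding $y$ as the signal and $AP,BP$ as the matrices changes no risk. We
therefore take $P=I$, so that $B\neq0$ and
\[
\X=\{x\in\bR^n:\ \exists t\in\T:\ x^TS_kx\le t_k,\ 1\le k\le K\}.
\]

\subsection{Building linear estimate}

We recall the construction of \cite{JN1}. For $H\in\bR^{m\times\nu}$ and
$\lambda\in\bR^K$ put
\[
\wh w_H(\omega)=H^T\omega,\qquad C_H=(B-H^TA)^T(B-H^TA),\qquad
\phi_\T(\lambda)=\max_{t\in\T}\lambda^Tt,
\]
and consider the problem
\begin{equation}\label{eq:opt}
\Opt=\min_{H,\lambda}\Big\{\sigma^2\Tr(H^TH)+\phi_\T(\lambda):\
C_H\preceq\sum_k\lambda_kS_k,\ \lambda\ge0\Big\}.
\end{equation}
The problem is convex, since $x^TC_Hx$ is convex in $H$ for every $x$. By the
Schur complement lemma its matrix constraint is a linear matrix inequality, so it
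can be solved efficiently when $\T$ is computationally tractable. It is feasible
because $\sum_kS_k\succ0$, and its level sets are compact because $\T$ contains a
positive vector. Hence it has an optimal solution $(H_*,\lambda_*)$. Also
$\Opt>0$, since otherwise $H_*=0$, $\lambda_*=0$ and thus $B=0$.

For $x\in\X$ we have $x^TC_{H_*}x\le\sum_k\lambda_{*k}\,x^TS_kx\le
\phi_\T(\lambda_*)$. Therefore
\begin{equation}\label{eq:upper}
\Risk^2[\wh w_{H_*}|\X]=\sigma^2\Tr(H_*^TH_*)+\max_{x\in\X}x^TC_{H_*}x\le\Opt.
\end{equation}

\subsection{Lower-bounding optimal risk and near-optimality of
\texorpdfstring{$\wh w_{H_*}$}{the linear estimate}}\label{sec:lower}

For $Q\succeq0$ let $t(Q)=[\Tr(QS_1);\dots;\Tr(QS_K)]$. The first lemma supplies
the covariance of the prior. It is the half of the duality relation of
\cite[Lemma 2.2]{JN1} that we need, and we obtain it from a single subgradient.

\begin{lemma}\label{lem:Q}
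There exists $Q\succeq0$ such that $t(Q)\in\T$ and
\[
\sigma^2\Tr(H^TH)+\Tr(QC_H)\ge\Opt\qquad\text{for all }H.
\]
\end{lemma}

The second lemma is a standard exponential moment bound, cf.\
\cite[Lemma 2.3]{JN1}.

\begin{lemma}\label{lem:tail}
Let $Q\succeq0$ satisfy $t(Q)\in\T$, and let $L=3\ln(8K)$ and
$\eta\sim\N(0,Q/L)$. Then $\Prob\{\eta\notin\X\}\le1/9$.
\end{lemma}

The third lemma is the main step. It says that no estimate can do much better
than the best linear one, even when the loss is counted only on an event of large
probability.

\begin{lemma}\label{lem:key}
Let $\eta$ be a zero mean Gaussian vector independent of $\xi\sim\N(0,I_m)$, and
let $\omega=A\eta+\sigma\xi$. Let $r>0$ be such that
$\bE\{\|H^T\omega-B\eta\|_2^2\}\ge r$ for all $H$. Then for every estimate $\wh w$
and every event $G$ of probability $p>0$,
\[
\bE\big\{\|\wh w(\omega)-B\eta\|_2^2\,\big|\,G\big\}\ge
r\Big[1-\sqrt{2(1-p)/p}\Big].
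\]
\end{lemma}

To combine the lemmas, take $Q$ from Lemma \ref{lem:Q} and $\eta$ from Lemma
\ref{lem:tail}, independent of $\xi$, and let $\omega=A\eta+\sigma\xi$. Since
$L\ge1$, for every $H$ we have
\[
\bE\{\|H^T\omega-B\eta\|_2^2\}=\sigma^2\Tr(H^TH)+\Tr(QC_H)/L\ge\Opt/L.
\]
The event $G=\{\eta\in\X\}$ has probability $p\ge8/9$, so that
$2(1-p)/p\le1/4$. Lemma \ref{lem:key} with $r=\Opt/L$ now gives, for every
estimate $\wh w$,
\begin{equation}\label{eq:lower}
\Risk^2[\wh w|\X]\ \ge\
\bE\big\{\|\wh w(\omega)-B\eta\|_2^2\,\big|\,\eta\in\X\big\}\ \ge\
\frac{\Opt}{2L}=\frac{\Opt}{6\ln(8K)}.
\end{equation}
Finally, the quantity $M_*$ of \cite{JN1} is defined by
\[
M_*^2=\max\{\Tr(BQB^T):\ Q\succeq0,\ \exists t\in\T:\ t(Q)\le t\}.
\]
The matrix $Q=xx^T$ is feasible here for every $x\in\X$. Hence the estimate
$\wh w\equiv0$ has risk at most $M_*$, and $\Riskopt[\X]\le M_*$. Together with
(\ref{eq:upper}) and (\ref{eq:lower}), this proves the following statement, which
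contains \cite[Theorem 2.1]{JN1}.

\begin{theorem}\label{thm:main}
For all $A$, $B$, $\sigma$ and $\X$ as above, the linear estimate given by an
optimal solution to {\rm(\ref{eq:opt})} satisfies
\[
\Risk[\wh w_{H_*}|\X]\le\sqrt{\Opt}\le\sqrt{6\ln(8K)}\;\Riskopt[\X]
\le\sqrt{6\ln\left(\frac{8M_*^2K}{\Riskopt^2[\X]}\right)}\;\Riskopt[\X].
\]
\end{theorem}

\subsection{Discussion}

\paragraph{1. Why no remainder appears.}
Lemma \ref{lem:key} charges for the event $\{\eta\notin\X\}$ a \emph{fraction} of
the Bayes risk, rather than an amount measured on the scale of $M_*^2$. A fixed
probability $1/9$ of leaving $\X$ is thus acceptable, and the prior can be chosen
without reference to $\Riskopt[\X]$. The estimate is not truncated, and the lemma
requires neither convexity nor symmetry of $\X$.

\paragraph{2. Large $K$.}
Let $a\in(0,1/2)$ and $\delta\in(0,1/3)$, and put
$L=a^{-1}\ln\big(K/(\delta\sqrt{1-2a})\big)$. The proof of Lemma \ref{lem:tail},
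with exponent $a$ in place of $1/3$, gives $\Prob\{\eta\notin\X\}\le\delta$.
Hence
\[
\Opt\le L\Big[1-\sqrt{2\delta/(1-\delta)}\Big]^{-1}\Riskopt^2[\X].
\]
Taking $a$ close to $1/2$ and $\delta$ small, we see that $6\ln(8K)$ can be
replaced by $(2+o(1))\ln K$ as $K\to\infty$, uniformly in the other data.

\section{Extension: estimation in relative scale}\label{sec:ext}

Let $S\succeq0$. Following \cite[Section 3.1]{JN1}, define $\RiskS[\wh w|\X]$ as
the infimum of $\sqrt\tau$ over those $\tau\geq0$ for which
\[
\bE\{\|\wh w(Ax+\sigma\xi)-Bx\|_2^2\}\le\tau(1+x^TSx)\qquad\text{for all }x\in\X.
\]
The corresponding design problem is
\begin{equation}\label{eq:optS}
\tau_*=\min_{\tau,H,\lambda}\Big\{\tau:\ C_H\preceq\sum_k\lambda_kS_k+\tau S,\ \
\sigma^2\Tr(H^TH)+\phi_\T(\lambda)\le\tau,\ \ \lambda\ge0\Big\}.
\end{equation}
The same three steps give \cite[Proposition 3.1]{JN1}, again with the
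risk-dependent term removed.

\begin{proposition}\label{prop:S}
Problem {\rm(\ref{eq:optS})} is solvable, and the $H$-component $H_*$ of an
optimal solution satisfies
\[
\RiskS[\wh w_{H_*}|\X]\le\sqrt{\tau_*}\le
\sqrt{6\ln(8K)}\;\inf_{\wh w}\RiskS[\wh w|\X].
\]
\end{proposition}

\appendix
\numberwithin{equation}{section}
\section{Proofs}

We use two facts of convex analysis. A finite convex function on a Euclidean
space is continuous and has a subgradient at every point
\cite[Theorems 10.1 and 23.4]{Rock}. A point $t$ belongs to the closed convex set
$\T$ if $\mu^Tt\le\phi_\T(\mu)$ for all $\mu$ \cite[Theorem 13.1]{Rock}.

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Proof of Lemma \ref{lem:Q}}\label{app:Q}

For a symmetric matrix $M$, let $f(M)$ be the optimal value of (\ref{eq:opt})
with the matrix constraint changed to $C_H\preceq\sum_k\lambda_kS_k+M$. The
function $f$ is convex and nonincreasing with respect to $\succeq$. It is finite
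because $\sum_kS_k\succ0$, and $f(0)=\Opt$. Let $-Q$ be a subgradient of $f$ at
$0$, so that
\[
f(M)\ge\Opt-\Tr(QM)\qquad\text{for all }M.
\]
Since $f(M)\le\Opt$ for $M\succeq0$, we have $Q\succeq0$. Every pair $(H,\lambda)$
with $\lambda\ge0$ is feasible for $M=C_H-\sum_k\lambda_kS_k$, whence
\begin{equation}\label{eq:lagr}
\Opt\le\sigma^2\Tr(H^TH)+\Tr(QC_H)+\big[\phi_\T(\lambda)-\lambda^Tt(Q)\big].
\end{equation}
Setting $\lambda=0$ gives the required inequality.

The bracket in (\ref{eq:lagr}) is positively homogeneous in $\lambda\ge0$ and
bounded from below, so it is nonnegative. Thus, for any $\mu\in\bR^K$ with
positive part $\mu_+$,
\[
\mu^Tt(Q)\le\mu_+^Tt(Q)\le\phi_\T(\mu_+)=\phi_\T(\mu).
\]
The equality holds because zeroing the entries $t_k$ with $\mu_k<0$ keeps a
vector $t$ in $\T$. Hence $t(Q)\in\T$. \qed

\subsubsection{Proof of Lemma \ref{lem:tail}}

Let $t=t(Q)$. As $t\in\T$, it suffices to show that
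$\Prob\{\eta^TS_k\eta>t_k\}\le1/(9K)$ for each $k$. If $t_k=0$, then
$\eta^TS_k\eta=0$ almost surely. Otherwise $q=L\,\eta^TS_k\eta/t_k$ is distributed
as $\sum_is_ig_i^2$, where the $g_i$ are independent $\N(0,1)$, $s_i\ge0$ and
$\sum_is_i=1$. Since $\prod_i(1-a_i)\ge1-\sum_ia_i$ for $a_i\in[0,1]$,
\[
\bE\{e^{q/3}\}=\prod_i(1-2s_i/3)^{-1/2}\le\sqrt3.
\]
The Markov inequality for the nonnegative variable $e^{q/3}-1$ gives
\[
\Prob\{q>L\}\le\frac{\sqrt3-1}{8K-1}\le\frac{\sqrt3-1}{7K}<\frac1{9K}.
\tag*{$\Box$}
\]

\subsubsection{Proof of Lemma \ref{lem:key}}

The covariance matrix of $\omega$ is positive definite, so we can choose $H$ for
which $\zeta=B\eta-H^T\omega$ is uncorrelated with $\omega$. Being jointly
Gaussian, $\zeta$ and $\omega$ are then independent. We have
$\zeta\sim\N(0,\Sigma)$ with $\Tr\,\Sigma\ge r$. Put
$d=H^T\omega-\wh w(\omega)$, which is a function of $\omega$. The loss is
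\[
W=\|\wh w(\omega)-B\eta\|_2^2=\|\zeta\|_2^2+2d^T\zeta+\|d\|_2^2 .
\]
Given $\omega$, the first two terms are uncorrelated. Hence $W$ has conditional
mean $v=\Tr\,\Sigma+\|d\|_2^2\ge r$ and conditional variance
\[
2\,\Tr(\Sigma^2)+4\,d^T\Sigma d\ \le\ 2(\Tr\,\Sigma)^2+4\|d\|_2^2\,\Tr\,\Sigma\
\le\ 2v^2 .
\]
It follows that $V=W/v$ satisfies $\bE\{V\}=1$ and $\bE\{(V-1)^2\}\le2$. By the
Cauchy inequality,
\[
\bE\{V1_G\}=p+\bE\{(V-1)(1_G-p)\}\ge p-\sqrt{2p(1-p)}.
\]
It remains to use $W\ge rV$ and divide by $p$. \qed

\subsection{Proofs for Section \ref{sec:ext}}

\subsubsection{Proof of Proposition \ref{prop:S}}

Let $f$ be as in Section \ref{app:Q}. The minimum defining $f$ is attained, so
$\tau$ is part of a feasible solution to (\ref{eq:optS}) exactly when
$f(\tau S)\le\tau$. The function $\tau\mapsto f(\tau S)$ is continuous,
nonincreasing and positive at $0$. Hence (\ref{eq:optS}) is solvable, and
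$f(\tau_*S)=\tau_*>0$. The first inequality of the proposition follows as in
(\ref{eq:upper}).

Now repeat Section \ref{app:Q} with $-Q$ a subgradient of $f$ at $\tau_*S$. This
gives (\ref{eq:lagr}) with $\tau_*[1+\Tr(QS)]$ in place of $\Opt$, so that Lemma
\ref{lem:Q} holds with the same replacement. Let $\eta$, $G$ and $p$ be as in
Section \ref{sec:lower}. For an estimate $\wh w$ with $R=\RiskS[\wh w|\X]<\infty$,
Lemmas \ref{lem:tail} and \ref{lem:key} yield
\[
\frac{\tau_*[1+\Tr(QS)]}{2L}\le\bE\big\{\|\wh w(\omega)-B\eta\|_2^2\,\big|\,G\big\}
\le R^2\big[1+\bE\{\eta^TS\eta\,|\,G\}\big]
\le R^2\Big[1+\frac{\Tr(QS)}{Lp}\Big].
\]
Since $Lp\ge1$, we conclude that $\tau_*\le2LR^2=6\ln(8K)R^2$. \qed

\end{document}
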